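\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Rels}{Related Works}
\newtheorem*{Out}{Outline of the paper}
\newtheorem*{NoCon}{Notation and Conventions}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\hloc}{h_{\mathrm{loc}}}
\newcommand{\RB}{\mathbb R}
\newcommand{\KB}{\mathbb K}
\newcommand{\VC}{\mathcal V}
\newcommand{\OO}{\mathcal O}

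\title[Koszul complexes and local entropy]{Complexity of Koszul Complexes and Local Entropy: The Gromov--Yomdin Equality for Noetherian Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the local entropy of a finite-length endomorphism of any Noetherian local ring equals the categorical entropy of its derived pullback. Majidi-Zolbanin and Miasnikov had proved one inequality, and equality for regular rings and for the Frobenius. The proof is a two-sided linear comparison between the complexity of a Koszul complex and the colength of its ideal. When the residue degree is finite, both entropies equal the logarithm of the spectral radius on the cycles spanned by the formal branches.

We then prove a spectral gap for contracting endomorphisms of complete domains: torsion modules grow at a strictly smaller exponential rate than the ring. It follows that the Hilbert--Kunz multiplicity proposed by Majidi-Zolbanin, Miasnikov and Szpiro exists for every finite contracting endomorphism of a complete local domain, and that it detects regularity. For reduced complete rings the limit exists along arithmetic progressions. For non-reduced rings even this can fail.
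\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring and let $\varphi\colon R\to R$ be a local endomorphism \emph{of finite length}, meaning that $\varphi(\m)R$ is $\m$-primary. Examples are the Frobenius, the germ of a finite self-map at a fixed point, and the cone over a polarized endomorphism. Majidi-Zolbanin, Miasnikov and Szpiro \cite{MMS} defined the \emph{local entropy} of $\varphi$ by
\[
\hloc(\varphi)\coloneqq\lim_{n\to\infty}\frac1n\log\lambda_n,
\qquad \lambda_n\coloneqq\ell\bigl(R/\varphi^n(\m)R\bigr).
\]

A second invariant comes from the derived pullback $\varphi^*$, which acts on the category $\Perf_\m(R)$ of perfect complexes with cohomology of finite length. Its \emph{categorical entropy} $h_t(\varphi^*)$, in the sense of Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}, is the growth rate of the weighted number of cones needed to build $\varphi^{n*}G$ from a generator $G$.

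Majidi-Zolbanin and Miasnikov \cite{MM} proved that $\hloc(\varphi)\le h_t(\varphi^*)$. They obtained the Gromov--Yomdin type equality
\begin{equation}\tag{GY}\label{GY}
h_t(\varphi^*)=\hloc(\varphi)\qquad\text{for all }t\in\RB
\end{equation}
when $R$ is regular, and when $R$ is complete and $\varphi$ is the Frobenius. The general case was left open, and we know of no later result that covers it. Over a regular ring one can build every object from the residue field. Over a singular ring the residue field is not perfect, so this d\'evissage is unavailable.

A finer question was raised in \cite{MMS}. There the \emph{Hilbert--Kunz multiplicity} of $\varphi$ is defined as
\begin{equation}\tag{HK}\label{HK}
e_\varphi(R)\coloneqq\lim_{n\to\infty}\lambda_n\,e^{-n\hloc(\varphi)},
\end{equation}
provided that the limit exists. For the Frobenius, existence is Monsky's theorem \cite{Mon}. His proof uses that the Frobenius preserves every closed subset, which other endomorphisms do not.

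In this paper we prove \eqref{GY} without any hypothesis, and we study the existence of \eqref{HK}.

\subsection{Results}

Write $K(y)$ for the Koszul complex on a sequence $y$, and $\delta_t$ for the complexity (Definition~\ref{def:complexity}). Our first result does not involve an endomorphism.

\begin{thm}[See Theorem~\ref{thm:comparison}]\label{intro:A}
Let $G\in\Perf_\m(R)$ be nonzero, $t\in\RB$ and $s\ge1$. There are $c,C>0$ such that
\[
c\,\ell(R/(y))\le\delta_t(G,K(y))\le C\,\ell(R/(y))
\]
for every sequence $y=y_1,\dots,y_s$ that generates an $\m$-primary ideal.
\end{thm}

Pullback takes Koszul complexes to Koszul complexes. Hence this estimate applies along the whole orbit of a generator, and \eqref{GY} follows.

Suppose that the \emph{residue degree} $f=[k:\varphi(k)]$ is finite. Pushforward of cycles, divided by $f$, then defines an operator $\varphi^Z$ on the vector space spanned by the minimal primes of $\widehat R$ (Definition~\ref{def:Z}). Its spectral radius $\rho(\varphi^Z)$ computes both entropies.

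\begin{thm}[See Corollary~\ref{cor:GY} and Theorem~\ref{thm:radius}]\label{intro:B}
The equality \eqref{GY} holds for every finite-length endomorphism of every Noetherian local ring. If the residue degree is finite, then
\[
h_t(\varphi^*)=\hloc(\varphi)=\log\rho(\varphi^Z),
\]
and some positive power of $\rho(\varphi^Z)$ is an integer.
\end{thm}

The endomorphism $\varphi$ is \emph{contracting} if $\varphi^n(\m)\subset\m^2$ for some $n$. For such maps we prove a spectral gap. It replaces the induction on dimension in Monsky's argument, and it is the hardest result of the paper.

\begin{thm}[See Theorem~\ref{thm:gap}]\label{intro:C}
Let $\varphi$ be a finite contracting endomorphism of a complete local domain $R$ of positive dimension, and put $q=e^{\hloc(\varphi)}$. There is $\theta<1$ such that every finitely generated torsion module $M$ satisfies
\[
\ell\bigl(M/\varphi^n(\m)M\bigr)=O\bigl((\theta q)^n\bigr).
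\]
\end{thm}

We first show, by an averaging argument, that no single hypersurface keeps pace with $R$. We then make this uniform in the hypersurface, replacing an equation of high order by an approximate root of bounded order. The uniform statement can be iterated by taking norms, which gives exponential decay.

The gap yields precise asymptotics.

\begin{thm}[See Theorems~\ref{thm:HK} and~\ref{thm:regular}]\label{intro:D}
Let $\varphi$ be contracting, of finite length and of finite residue degree, and assume that $\widehat R$ is reduced. Put $\rho=e^{\hloc(\varphi)}$. There are $\theta<1$ and a periodic sequence $(c_n)$ such that
\[
\lambda_n=c_n\rho^n+O\bigl((\theta\rho)^n\bigr).
\]
If $\widehat R$ is a domain, then $(c_n)$ is constant, so the limit \eqref{HK} exists. In that case $e_\varphi(R)\ge1$, with equality if and only if $R$ is regular.
\end{thm}

The same kind of expansion holds for each cohomology module of $\varph*F\otimes^{\mathbf L}M$ with $\varphi$ replaced by its iterates, where $F\in\Perf_\m(R)$ and $M$ is finitely generated.\newcommand{\unused}{} For general rings the limit \eqref{HK} does not exist, and the periodic description fails too.

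\begin{thm}[See Example~\ref{eg:node} and Proposition~\ref{prop:nonreduced}]\label{intro:E}
The limit \eqref{HK} fails to exist for a finite contracting endomorphism of $k[[x,y]]/(xy)$. There is also a finite contracting endomorphism of a one-dimensional complete Cohen--Macaulay ring with irreducible spectrum for which $\lambda_ne^{-n\hloc(\varphi)}$ is not asymptotic to any periodic sequence.
\end{thm}

We do not decide whether \eqref{HK} exists for non-contracting endomorphisms of complete domains, or when the residue degree is infinite.

\begin{Rels}
Kikuta and Takahashi \cite{KT} computed the categorical entropy of pullback by a surjective endomorphism of a smooth complex projective variety. Two-sided comparisons of complexity with a simpler size function were obtained in \cite[Theorem 2.6]{DHKK} for the total dimension of Ext groups, and by Yoshida \cite{Yos} for Bridgeland mass. Yoshida deduces the Gromov--Yomdin equality for varieties with finite Albanese morphism. Theorem~\ref{intro:A} is a comparison of this type. Matsui and Takahashi \cite{MT} computed the entropy of the Frobenius pushforward on the bounded derived category of an $F$-finite local ring.

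Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY} proved the St\"uckrad--Vogel conjecture, and bounded lengths of Koszul homology by a constant times the colength. Theorem~\ref{intro:A} is a version of the latter bound for complexity; like their work, it rests on Lech's inequality.

For the Frobenius, the limits in Theorem~\ref{intro:D} and their homological versions are due to Monsky \cite{Mon} and Seibert \cite{Sei}, and the regularity criterion is due to Watanabe and Yoshida \cite{WY}. Our proof of the criterion adapts that of Huneke and Yao \cite{HY}.

The dynamics of contracting surface germs on valuations was developed by Favre and Jonsson \cite{FJ} and by Gignac and Ruggiero \cite{GR}. Our averaging argument is close to Gignac's study of invariant measures on Noetherian spaces \cite{Gig}. The approximate roots play the part of multiplier ideals in Ein, Lazarsfeld and Smith \cite{ELS}. They are built from big Cohen--Macaulay algebras in the manner of Ma and Schwede \cite{MS}.
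\end{Rels}

\begin{Out}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{intro:A} and \eqref{GY} are proved in Section~\ref{sec:GY}, and the spectral radius formula in Section~\ref{sec:radius}. Section~\ref{sec:gap} is devoted to Theorem~\ref{intro:C}. We deduce Theorem~\ref{intro:D} in Section~\ref{sec:HK} and give the examples of Theorem~\ref{intro:E} in Section~\ref{sec:examples}.
\end{Out}

\begin{NoCon}\leavevmode
\begin{itemize}
\item Rings are commutative. Apart from big Cohen--Macaulay algebras and local cohomology, rings are Noetherian and modules are finitely generated.
\item Endomorphisms are local and of finite length. We put $\lambda_n(M)=\ell(M/\varphi^n(\m)M)$, and $\varphi_*$ denotes restriction of scalars.
\item $e(I;M)$ is the Hilbert--Samuel multiplicity in dimension $\dim M$. We write $e(I)=e(I;R)$ and $e(R)=e(\m)$.
\item $\overline I$ is the integral closure of $I$, and $\kappa(P)$ is the residue field at $P$.
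\item $a_n\asymp b_n$ means that $a_n/b_n$ lies between two positive constants.
\end{itemize}
\end{NoCon}

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical entropy and local entropy}

\begin{dfn}[\cite{DHKK}]\label{def:complexity}
For objects $G,E$ of a triangulated category, $\delta_t(G,E)$ is the infimum of $\sum_ie^{n_it}$ over all presentations of $E$ as a direct summand of an iterated extension of $G[n_1],\dots,G[n_r]$. If $G$ is a classical generator and $\Phi$ is an exact endofunctor, then
\[
h_t(\Phi)\coloneqq\lim_{n\to\infty}\frac1n\log\delta_t(G,\Phi^nG).
\]
\end{dfn}

By \cite[Section 2]{DHKK}, this limit exists and does not depend on $G$. Moreover, exact functors do not increase complexity, and
\begin{equation}\label{eq:triangle}
\delta_t(G,E)\le\delta_t(G,G')\,\delta_t(G',E).
\end{equation}
Every nonzero object of $\Perf_\m(R)$ is a classical generator, by the Hopkins--Neeman theorem \cite{Nee}. Completion gives an equivalence $\Perf_\m(R)\simeq\Perf_{\widehat\m}(\widehat R)$ by \cite[Theorem 2.6.3]{TT}. Thus neither entropy changes under completion.

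The sequence $\lambda_n$ is submultiplicative \cite{MMS}, so
\begin{equation}\label{eq:fekete}
\lambda_n\ge e^{n\hloc(\varphi)}.
\end{equation}
If $R$ is complete and the residue degree $f$ is finite, then $\varphi$ is finite, and
\begin{equation}\label{eq:push}
\lambda_n(\varphi^j_*M)=f^j\lambda_{n+j}(M).
\end{equation}

\subsection{Multiplicities and ideal topologies}

\begin{thm}\label{thm:mult}
Let $R$ be a local ring of dimension $d$, and let $I$ range over its $\m$-primary ideals.
\begin{enumerate}
\item \textup{(Lech \cite{Lech60})} $e(I)\le d!\,e(R)\,\ell(R/I)$.
\item \textup{(\cite{KMQSY})} If $\widehat R$ is equidimensional, there is $C$ such that $\ell(R/I)\le C\,e(I)$ for all $I$.
\item \textup{(Rees; \cite[Theorem 11.3.1]{HS})} If $\widehat R$ is equidimensional and $e(I)=e(R)$, then $\overline I=\m$.
\end{enumerate}
\end{thm}

Let $A\subset S$ be a finite extension of complete local domains, of degree $D$. For a prime $\mathfrak p$ of $A$ and a $\mathfrak pA_{\mathfrak p}$-primary ideal $\mathfrak a\subset A_{\mathfrak p}$, the projection formula \cite[Section 11.2]{HS} reads
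\begin{equation}\label{eq:projection}
\sum_{P\cap A=\mathfrak p}[\kappa(P):\kappa(\mathfrak p)]\,e(\mathfrak aS_P)=D\,e(\mathfrak a).
\end{equation}

We use \emph{Chevalley's lemma} in the following form. In a complete local ring, a downward directed family of ideals with zero intersection has a member inside any given power of $\m$.

\begin{thm}[\cite{Sch,Swa}]\label{thm:swanson}
For a prime $P$ of a complete normal local domain, there is $s$ such that $P^{(sj)}\subset P^j$ for all $j$.
\end{thm}

Indeed, all localizations of such a ring are analytically irreducible, so the symbolic and adic topologies agree by \cite{Sch}. The linear bound is then the main theorem of \cite{Swa}.

\subsection{Rees valuations}

Let $R$ be a complete local domain of positive dimension and let $J$ be $\m$-primary. Let $\VC(J)$ be the finite set of Rees valuations of $J$, scaled so that $v(J)=1$. It is the minimal set of valuations with
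\[
\overline{J^s}=\{c\in R\mid v(c)\ge s\text{ for all }v\in\VC(J)\}\qquad(s\ge1);
\]
see \cite[Chapter 10]{HS}. By minimality, for each $v\in\VC(J)$ there is $0\ne h\in\m$ such that
\begin{equation}\label{eq:irredundant}
v(h)<v'(h)\quad\text{for all }v'\in\VC(J)\setminus\{v\}.
\end{equation}

\begin{thm}[Rees's degree formula \cite{Ree}]\label{thm:degree}
There are weights $\mu_J(v)>0$, $v\in\VC(J)$, with sum $e(J)$, such that
\[
e(J;R/cR)=\sum_{v\in\VC(J)}\mu_J(v)\,v(c)\qquad(0\ne c\in\m).
\]
\end{thm}

\subsection{Big Cohen--Macaulay algebras}

An algebra $B$ over a local ring is \emph{big Cohen--Macaulay} if every system of parameters is a regular sequence on $B$; this includes $\m B\ne B$. For a system of parameters $y_1,\dots,y_d$ of $R$, the map
\begin{equation}\label{eq:injective}
B/(y)B\longrightarrow H^d_\m(B),\qquad b\longmapsto[b/(y_1\cdots y_d)],
\end{equation}
is then injective. Over a regular local ring, such an algebra is flat \cite[(6.7)]{HH92}.

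\begin{thm}[{\cite[Theorem 3.9]{HH95}}]\label{thm:functorial}
For a local homomorphism $T\to S$ of complete local domains containing a field, there are big Cohen--Macaulay algebras $B_T$ over $T$ and $B_S$ over $S$, and a compatible homomorphism $B_T\to B_S$.
\end{thm}

The next lemma is a Brian\c con--Skoda theorem of the kind proved by Rodr\'iguez-Villalobos and Schwede \cite{RS}. It uses ideas of Lipman and Teissier \cite{LT} and of \cite{MS}. We include a proof of the form we need.

\begin{lem}\label{lem:BS}
Let $(S,\n)$ be a complete normal local domain of dimension $d\ge1$ containing a field. Let $J_0,\dots,J_N$ be ideals generated by systems of parameters. There is a big Cohen--Macaulay $S$-algebra $B$ such that
\[
\overline{J_n^{\,s+d-1}}\subset J_n^sB\qquad(0\le n\le N,\ s\ge1).
\]
\end{lem}

\begin{proof}
Put $I=J_0\cdots J_N$ and $T=\bigoplus_{j\ge0}\overline{I^j}$. This is a normal domain of finite type over $S$. Its completion at $\mathfrak M=\n T+T_+$ is $\prod_j\overline{I^j}$, a domain of dimension $d+1$. Apply Theorem~\ref{thm:functorial} to its projection onto $S$, and let $B_T\to B$ be the result.

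Fix $J=J_n=(y_1,\dots,y_d)$ and $u\in\overline{J^m}$, where $m=s+d-1$. Let $a_1,\dots,a_d$ be positive integers with sum $m$, and write $y^a$ for the sequence $(y_i^{a_i})$.

On the normal scheme $U=\Spec T\setminus V(T_+)$ the ideal $I\OO_U$ is invertible. Hence so is its factor $L=J\OO_U$, and $u$ is a section of $L^m$. The sections $y_i^{a_i}$ of $L^{a_i}$ have no common zero, so their Koszul complex twisted by $L^m$ is exact. Its terms are sums of nonnegative powers of $L$, so it is a subcomplex of $K(y^a)\otimes\OO_U$, with $L^m$ in degree zero. Therefore the morphism $u\colon\OO_U\to K(y^a)\otimes\OO_U$ vanishes in the derived category.

It follows that $\eta=[u/\prod_iy_i^{a_i}]$ is killed by the second map in the exact sequence
\[
H^d_{\mathfrak M}(T)\longrightarrow H^d_\n(T)\longrightarrow H^d_\n\bigl(\mathbf R\Gamma(U,\OO_U)\bigr).
\]
Since $H^d_{\mathfrak M}(B_T)=0$, the image of $\eta$ in $H^d_\n(B_T)$ is zero, and so is its image in $H^d_\n(B)$. By \eqref{eq:injective}, $u\in(y^a)B$.

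Choose a coefficient field $k_S$. In the regular ring $k_S[[y_1,\dots,y_d]]$, the intersection of the monomial ideals $(y^a)$ over all such $a$ is $(y)^s$. As $B$ is flat over this ring, $u\in J^sB$.
\end{proof}

\section{Equality of local entropy and categorical entropy}\label{sec:GY}

We begin by finding, inside any ideal of finite colength, a complete intersection of comparable colength. Over an infinite residue field a minimal reduction would do. The following argument also covers finite fields.

\begin{lem}\label{lem:ci}
Let $(A,\n,k)$ be a complete regular local ring of dimension $b$, and let $J$ be $\n$-primary. Then $J$ contains a system of parameters $z_1,\dots,z_b$ with
\[
\ell(A/(z))\le2^b\,b!\,\ell(A/J).
\]
\end{lem}

\begin{proof}
We construct a regular sequence $z_1,\dots,z_j$ in $J$ such that $A_j=A/(z_1,\dots,z_j)$ satisfies $e(J;A_j)\le2^je(J)$. For $j=b$, Lech's inequality then gives the lemma.

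Suppose that $A_j$ is constructed and $j<b$. Apply Theorem~\ref{thm:degree} to each irreducible component of $A_j$, and add the results with the multiplicities of the components. We obtain a finite set $\VC$ of valuations with $v(J)=1$, and weights $\mu(v)>0$ with sum $e(J;A_j)$, such that
\[
e(J;A_j/zA_j)=\sum_{v\in\VC}\mu(v)v(z)
\]
for every $z\in\n$ outside the minimal primes of $A_j$. Set $v(z)=\infty$ if $z$ vanishes on the component of $v$. It suffices to find $z\in J$ with $\sum\mu(v)v(z)\le2\sum\mu(v)$.

Put $J_{v,i}=\{z\in J\mid v(z)>i\}$, so that $J_{v,0}=J$. If $g\in J$ has $v(g)=1$, then $g^i\in J_{v,i-1}\setminus J_{v,i}$. Thus $\ell(J/J_{v,i})\ge i$.

If $k$ is infinite, the proper subspaces $J_{v,1}/\n J$ do not cover $J/\n J$, and some $z$ has $v(z)=1$ for all $v$. If $k$ is finite, $J$ is a compact group. For its Haar probability measure, the open subgroup $J_{v,i}$ has measure at most $2^{-i}$. Hence
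\[
\int_Jv(z)\,dz\le\sum_{i\ge0}2^{-i}=2
\]
for every $v$, and a suitable $z$ exists by averaging.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $R$ be a local ring, $0\ne G\in\Perf_\m(R)$, $t\in\RB$ and $s\ge1$. There are $c,C>0$ such that
\[
c\,\ell(R/(y))\le\delta_t(G,K(y))\le C\,\ell(R/(y))
\]
whenever $y=y_1,\dots,y_s$ generates an $\m$-primary ideal.
\end{thm}

\begin{proof}
The function $w_t(E)=\sum_i\ell(H^i(E))e^{-it}$ is subadditive on triangles and additive on direct sums, and $w_t(E[n])=e^{nt}w_t(E)$. Thus
\[
\ell(R/(y))\le w_t(K(y))\le w_t(G)\,\delta_t(G,K(y)).
\]

For the upper bound we may assume that $R$ is complete. Choose a surjection $A\to R$ from a complete regular local ring of dimension $b$, with regular system of parameters $x$. Lemma~\ref{lem:ci}, applied to the preimage of $(y)$, gives a system of parameters $z$ of $A$ that maps into $(y)$ and satisfies $\ell(A/(z))\le2^bb!\,\ell(R/(y))$.

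Over $A$, the complex $K(z)\simeq A/(z)$ is an iterated extension of $\ell(A/(z))$ copies of $k\simeq K(x)$. After derived base change to $R$ this gives
\[
\delta_t(K(x),K(z))\le\ell(A/(z)).
\]
Each $z_i$ acts null-homotopically on $K(y)$. Therefore $K(y)$ is a direct summand of $K(y)\otimes_RK(z)$. This product is an iterated extension of the objects $K(z)[j]$, each taken $\binom sj$ times. By \eqref{eq:triangle},
\[
\delta_t(G,K(y))\le\delta_t(G,K(x))\,(1+e^t)^s\,2^b\,b!\,\ell(R/(y)).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:GY}
For every endomorphism $\varphi$ of a local ring $R$, every nonzero $G\in\Perf_\m(R)$ and every $t\in\RB$,
\[
\delta_t(G,\varphi^{n*}G)\asymp\lambda_n .
\]
In particular, $h_t(\varphi^*)=\hloc(\varphi)$.
\end{cor}

\begin{proof}
By \eqref{eq:triangle}, changing $G$ changes the left-hand side by a bounded factor. Take $G=K(x)$, where $x$ generates $\m$. Then $\varphi^{n*}G=K(\varphi^n(x))$, and Theorem~\ref{thm:comparison} applies.
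\end{proof}

We record a variant for use in Section~\ref{sec:HK}.

\begin{cor}\label{cor:homology}
For $F\in\Perf_\m(R)$ and a module $M\ne0$,
\[
\sum_i\ell\bigl(H^i(\varphi^{n*}F\otimes^{\mathbf L}M)\bigr)=O\bigl(\lambda_n(R/\Ann M)\bigr).
\]
\end{cor}

\begin{proof}
Put $R'=R/\Ann M$, and let $x$ generate $\m$. Since $K(x)$ generates $F$, we may take $F=K(x)$. By Theorem~\ref{thm:comparison} over $R'$, the complex $K(\varphi^n(x))\otimes R'$ is a summand of an iterated extension of $O(\lambda_n(R'))$ shifts of $K(x)\otimes R'$. Now tensor with $M$ over $R'$.
\end{proof}

\section{The spectral radius on formal branches}\label{sec:radius}

In this section $R$ is complete and $\varphi$ is finite, with residue degree $f$. For a prime $P$, put
\[
\varphi^\sharp P=\varphi^{-1}(P),\qquad\deg_P\varphi=[\kappa(P):\kappa(\varphi^\sharp P)].
\]
The map $\varphi^\sharp$ preserves $\dim R/P$ and strict inclusions of primes.

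\begin{dfn}\label{def:Z}
Let $Z(R)$ be the real vector space with basis $[P]$, where $P$ runs over the minimal primes. Define $\varphi^Z[P]=f^{-1}(\deg_P\varphi)[\varphi^\sharp P]$ if $\varphi^\sharp P$ is minimal, and $\varphi^Z[P]=0$ otherwise.
\end{dfn}

For a minimal prime $Q$ of period $r$ under $\varphi^\sharp$, put $q_Q=(\deg_Q\varphi^r)^{1/r}/f$. The nonzero eigenvalues of $\varphi^Z$ come from these cycles, so $\rho(\varphi^Z)=\max_Qq_Q$.

\begin{lem}\label{lem:periodic}
For each prime $P$ there are $j\ge0$ and a periodic minimal prime $Q\subset(\varphi^\sharp)^jP$. If $P$ is not minimal, the inclusion can be chosen strict.
\end{lem}

\begin{proof}
Choose minimal primes $Q_0\subset P$ and $Q_{i+1}\subset\varphi^\sharp Q_i$. The numbers $\dim R/Q_i$ do not decrease, so $Q_{i+1}=\varphi^\sharp Q_i$ for large $i$. Hence some $Q_j$ is periodic, and $Q_j\subset(\varphi^\sharp)^jQ_0\subset(\varphi^\sharp)^jP$. The last inclusion is strict if $Q_0\ne P$.
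\end{proof}

\begin{thm}\label{thm:radius}
Put $\rho=\rho(\varphi^Z)$. Then $\lambda_n\asymp\rho^n$, and some positive power of $\rho$ is an integer.
\end{thm}

\begin{proof}
Let $Q$ be a minimal prime of period $r$. Applying \eqref{eq:projection} to $\varphi^{rn}$ on $R/Q$ gives
\[
e(\varphi^{rn}(\m)R;R/Q)=q_Q^{rn}\,e(R/Q).
\]
These numbers are integers for all $n$, so the rational number $q_Q^r$ is an integer. Theorem~\ref{thm:mult}(1) and (2), with monotonicity in $n$, give $\lambda_n(R/Q)\asymp q_Q^n$. This proves the lower bound for $\lambda_n$.

For an arbitrary prime $P$, take $j$ and $Q$ as in Lemma~\ref{lem:periodic}. Then $\varphi^j_*(R/P)$ is an $R/Q$-module, so $\lambda_n(R/P)=O(\rho^n)$ by \eqref{eq:push}. A prime filtration of $R$ gives the upper bound.
\end{proof}

Together with Corollary~\ref{cor:GY}, this proves Theorem~\ref{intro:B}.

\section{The spectral gap for contracting endomorphisms}\label{sec:gap}

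A finite endomorphism $\varphi$ of a complete local domain is injective, for dimension reasons. Let $D$ be its degree on the fraction field $\KB$, and put $q=D/f$. By Theorem~\ref{thm:radius}, $q=e^{\hloc(\varphi)}$.

\begin{thm}\label{thm:gap}
Let $\varphi$ be a finite contracting endomorphism of a complete local domain $R$ of dimension $d\ge1$. There are $C>0$ and $\theta<1$ such that
\begin{equation}\label{eq:gap}
e(\varphi^n(\m)R;R/cR)\le C\,(\theta q)^n\,e(R/cR)
\end{equation}
for all $n\ge0$ and all $0\ne c\in\m$. Moreover, $\lambda_n(M)=O((\theta q)^n)$ for every torsion module $M$.
\end{thm}

Most of the proof concerns the normal case.

\begin{setup}\label{setup}
Let $R$ and $\varphi$ be as in Theorem~\ref{thm:gap}, with $R$ normal. The ring $R$ contains a field, since an integer in $\m$ is fixed by $\varphi$ and so lies in every power of $\m$. Fix a system of parameters $x_1,\dots,x_d$, and put
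\[
J_n=(\varphi^n(x_1),\dots,\varphi^n(x_d)),\qquad\VC_n=\VC(J_n),\qquad\mu_n=q^{-n}\mu_{J_n}.
\]
By \eqref{eq:projection}, each $\mu_n$ has total mass $e_0\coloneqq e(J_0)$. For $0\ne c\in\m$, put
\[
a_n(c)\coloneqq q^{-n}e(J_n;R/cR)=\sum_{v\in\VC_n}\mu_n(v)v(c).
\]
Since $J_n$ contains a power of $J_0$, there are constants $C_n$, independent of $c$, with
\begin{equation}\label{eq:Cn}
a_n(c)\le C_na_0(c).
\end{equation}
\end{setup}

\subsection{Decay along a fixed hypersurface}

We work in Setup~\ref{setup}. First we show that no proper periodic subvariety carries the full degree of the map.

\begin{lem}\label{lem:fulldegree}
If $(\varphi^\sharp)^rP=P$ and $\deg_P\varphi^r=D^r$ for some $r\ge1$, then $P=0$.
\end{lem}

\begin{proof}
Suppose that $0\ne c\in P$. Let $\psi=\varphi^{rn}$ and $m=D^{rn}$, so that $\deg_P\psi=m$. Apply \eqref{eq:projection} to $\psi$ and the ideal $PR_P$. The term of $P$ alone is $m\,e(\psi(P)R_P)\ge m\,e(R_P)$. Hence $P$ is the only prime whose inverse image under $\psi$ is $P$, and $e(\psi(P)R_P)=e(R_P)$. By Theorem~\ref{thm:mult}(3),
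\[
c\in\overline{\psi(P)R_P}.
\]

As $R$ is normal, the characteristic polynomial of $c$ over $\psi(\KB)$ has the form
\[
X^m+\psi(b_1)X^{m-1}+\dots+\psi(b_m),\qquad b_j\in R.
\]
We claim that $b_j\in\overline{P^jR_P}$. Let $w$ be a Rees valuation of $PR_P$, and extend $w\circ\psi^{-1}$ from $\psi(\KB)$ to an algebraic closure. The value of each root of the polynomial is $w'(c)$, for some valuation $w'$ of $\KB$ with $w'\circ\psi=w$. Such a $w'$ is nonnegative on $R$, and its center lies over $P$, so the center is $P$. Thus $w'(c)\ge w'(\psi(P))=w(P)$. Consequently $w(b_j)\ge j\,w(P)$, which proves the claim.

An equation of integral dependence now gives $N_0$ with $b_j^N\in P^{(j(N-N_0))}$ for all large $N$. Let $s$ be as in Theorem~\ref{thm:swanson}. Letting $N\to\infty$, we get $u(b_j)\ge j\,u(\m)/s$ for every real valuation $u$ that is nonnegative on $R$. Fix $v\in\VC(\m)$ and take $u=v\circ\psi$. Since $c$ is a root of the polynomial above,
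\[
v(c)\ge\min_j\frac{v(\psi(b_j))}{j}\ge\frac{v(\varphi^{rn}(\m))}{s}.
\]
The right-hand side tends to infinity with $n$, because $\varphi$ is contracting. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:weak}
For every $0\ne c\in\m$, one has $\liminf_{n\to\infty}a_n(c)=0$.
\end{prop}

\begin{proof}
Fix a Banach limit $\Lim$, that is, a positive shift-invariant linear extension of the limit to bounded sequences. By Theorem~\ref{thm:radius} we can define
\[
\alpha(M)=\Lim q^{-n}\lambda_n(M).
\]
This function is additive on direct sums. For an exact sequence $M'\to M\to M''\to0$ it satisfies $\alpha(M)\le\alpha(M')+\alpha(M'')$. By \eqref{eq:push} and shift invariance, $\alpha(\varphi_*M)=D\,\alpha(M)$.

We claim that $\alpha(R/P)=0$ for all primes $P\ne0$. Otherwise, let $s<d$ be the least value of $\dim R/P$ with $\alpha(R/P)>0$. By prime filtrations, $\alpha$ vanishes on modules of dimension less than $s$. In the rest of the proof of the claim, all primes $P$ have $\dim R/P=s$.

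An $R/P$-module $M$ of rank $m$ has maps to and from $(R/P)^m$ whose cokernels have dimension less than $s$. Hence $\alpha(M)=m\,\alpha(R/P)$. Applying this to $\varphi_*(R/P)$ gives
\begin{equation}\label{eq:balanced}
(\deg_P\varphi)\,\alpha(R/\varphi^\sharp P)=D\,\alpha(R/P).
\end{equation}
For distinct $P_1,\dots,P_m$, the cokernel of $R\to\bigoplus_iR/P_i$ has dimension less than $s$. Hence
\begin{equation}\label{eq:summable}
\sum_i\alpha(R/P_i)\le\alpha(R).
\end{equation}

Formula \eqref{eq:projection} gives $(\deg_P\varphi)\,e(R_P)\le D\,e(R_{\varphi^\sharp P})$. By \eqref{eq:balanced}, the product $e(R_P)\,\alpha(R/P)$ therefore does not decrease along an orbit of $\varphi^\sharp$. The multiplicities $e(R_P)$ are bounded by the degree of $R$ over a regular Noether normalization, again by \eqref{eq:projection}.

Start with a prime for which $\alpha(R/P)>0$. Along its orbit, $\alpha$ is bounded away from zero, so the orbit is finite by \eqref{eq:summable}. It contains a nonzero prime $P'$ of some period $r$ with $\alpha(R/P')>0$. Then \eqref{eq:balanced} gives $\deg_{P'}\varphi^r=D^r$, contrary to Lemma~\ref{lem:fulldegree}. This proves the claim.

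It follows that $\alpha(R/cR)=0$, so $\liminf q^{-n}\lambda_n(R/cR)=0$. If $\m^j\subset J_0$, then $(\varphi^n(\m)R)^j\subset J_n$ for all $n$. Lech's inequality for $R/cR$ thus gives $a_n(c)=O(q^{-n}\lambda_n(R/cR))$.
\end{proof}

\subsection{Approximate roots}

The next lemma gives an element $g\in R$ that behaves like $c^t$. Its point is that the order of $g$ is bounded independently of $c$ and of the number of iterates.

\begin{lem}\label{lem:root}
In Setup~\ref{setup}, for every $L>0$ there is an integer $\nu$ with the following property. Let $N\ge0$ and $0\ne c\in\m$, and let $t>0$ be rational with $t\,a_0(c)\le L$. Then there is $g\in R\setminus\m^\nu$ such that
\[
v(g)\ge t\,v(c)-d\qquad\text{for all }v\in\VC_0\cup\dots\cup\VC_N .
\]
\end{lem}

\begin{proof}
Let $\omega$ be the Matlis dual of $H^d_\m(R)$. It is torsion-free of rank one, and we fix an embedding $\omega\subset R$. Fix $v_0\in\VC_0$ and an integer $m>L/\mu_0(v_0)$. By the Artin--Rees lemma, choose $\nu$ with
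\[
\m^\nu\cap\omega\subset(x_1^m,\dots,x_d^m)\omega .
\]

Write $t=a/r$. Adjoin a root $z$ of $z^r=c^a$ to $\KB$, and let $S$ be the integral closure of $R$ in $\KB(z)$. This is a complete normal local domain, finite over $R$. Let $B$ be given by Lemma~\ref{lem:BS} for $J_0S,\dots,J_NS$. It is also big Cohen--Macaulay over $R$.

The module $\Hom_R(B,\omega)$ is the Matlis dual of $B\otimes_RH^d_\m(R)=H^d_\m(B)$. Together with \eqref{eq:injective}, this shows that for $b\in B$ and $j\ge1$,
\begin{equation}\label{eq:dual}
b\notin(x_1^j,\dots,x_d^j)B\ \Longrightarrow\
\tau(b)\notin(x_1^j,\dots,x_d^j)\omega\ \text{ for some }\tau\in\Hom_R(B,\omega).
\end{equation}
In particular, some $\tau_0$ has $\tau_0(1)\ne0$.

\smallskip\noindent\textbf{Step 1: Choice of $g$.}
Suppose that $z\in J_0^mB$. Then $c^{aj}\in J_0^{mrj}B$, and so $c^{aj}\tau_0(1)\in J_0^{mrj}$, for all $j$. This forces $t\,v_0(c)\ge m$. But $t\,v_0(c)\le t\,a_0(c)/\mu_0(v_0)<m$.

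Hence $z\notin J_0^mB$. By \eqref{eq:dual} there is $\tau$ such that $g\coloneqq\tau(z)$ is not in $(x_1^m,\dots,x_d^m)\omega$. Thus $g\notin\m^\nu$.

\smallskip\noindent\textbf{Step 2: The values of $g$.}
Let $n\le N$ and $v\in\VC_n$, and put $s=\lfloor t\,v(c)\rfloor$. A sufficiently large and divisible power of the element in \eqref{eq:irredundant} gives $h\in R$ such that $j=v(h)$ is an integer, $j\ge d$, and $v'(h)\ge j+s$ for the other $v'\in\VC_n$.

Every member of $\VC_n$ takes a value at least $r(j+s)$ on $h^rc^a=(hz)^r$. Therefore
\[
hz\in\overline{J_n^{\,j+s}S}\subset J_n^{\,j+s-d+1}B.
\]
Applying $\tau$ gives $hg\in J_n^{\,j+s-d+1}$. Hence $v(g)\ge s-d+1\ge t\,v(c)-d$.
\end{proof}

\subsection{Proof of the spectral gap}

\begin{prop}\label{prop:uniform}
In Setup~\ref{setup}, there is $N\ge1$ such that every $0\ne c\in\m$ satisfies
\[
\min_{1\le n\le N}a_n(c)\le\tfrac12a_0(c).
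\]
\end{prop}

\begin{proof}
Otherwise, for each $N$ there is $c_N$ with $a_n(c_N)>\frac12a_0(c_N)$ for $1\le n\le N$. Put
\[
L=2(d+2)e_0,\qquad t_N=L/a_0(c_N),\qquad u_N(v)=t_Nv(c_N).
\]
For $v\in\VC_n$, the bound \eqref{eq:Cn} gives $0\le u_N(v)\le C_nL/\mu_n(v)$. The set $\bigcup_n\VC_n$ is countable, so a subsequence of $(u_N)$ converges on it pointwise, say to $u$. Each $\VC_n$ is finite, and therefore
\begin{equation}\label{eq:large}
\sum_{v\in\VC_n}\mu_n(v)u(v)\ge L/2\qquad(n\ge1).
\end{equation}

Consider the decreasing sequence of ideals
\[
\mathfrak b_n=\{g\in R\mid v(g)\ge u(v)-d-1\text{ for all }v\in\VC_0\cup\dots\cup\VC_n\}.
\]
Fix $n$, and apply Lemma~\ref{lem:root} to $c_N$ and $t_N$, for a large $N$ in the subsequence. This shows that $\mathfrak b_n\not\subset\m^\nu$, where $\nu$ does not depend on $n$. By Chevalley's lemma there is $0\ne g\in\bigcap_n\mathfrak b_n$. By \eqref{eq:large},
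\[
\sum_{v\in\VC_n}\mu_n(v)v(g)\ge L/2-(d+1)e_0=e_0\qquad(n\ge1).
\]
So $g\in\m$ and $a_n(g)\ge e_0$ for all $n\ge1$, which contradicts Proposition~\ref{prop:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume first that $R$ is normal. For $0\ne c\in\m$, let $c_{(j)}\in\m$ be the determinant of multiplication by $c$ on the $\KB$-vector space $\varphi^j_*\KB$. At a prime of height one, $\varphi^j_*R$ is free over a discrete valuation ring. Hence $\varphi^j_*(R/cR)$ and $R/c_{(j)}R$ have the same length there. The associativity formula for multiplicities gives $f^je(J_{j+n};R/cR)=e(J_n;R/c_{(j)}R)$, that is,
\[
a_{j+n}(c)=D^{-j}a_n(c_{(j)}).
\]
Apply Proposition~\ref{prop:uniform} and \eqref{eq:Cn} to $c_{(j)}$. For every $j$ we find that $a_{j+n}(c)\le\frac12a_j(c)$ for some $1\le n\le N$, and $a_{j+n}(c)\le C_na_j(c)$ for all $n$. Iterating,
\[
a_n(c)\le2\Bigl(\max_{0\le i\le N}C_i\Bigr)\,2^{-n/N}a_0(c).
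\]
Since $J_n\subset\varphi^n(\m)R$ and $J_0$ contains a power of $\m$, this proves \eqref{eq:gap} with $\theta=2^{-1/N}$.

In general, let $(\widetilde R,\widetilde\m,\widetilde k)$ be the normalization of $R$. The map $\varphi$ extends to a finite endomorphism of $\widetilde R$ with the same $D$ and $f$. The extension is contracting. Indeed, $\m\widetilde R$ contains a power of $\widetilde\m$, so for each $j$ we have $\varphi^n(\widetilde\m)\subset\overline{\widetilde\m^j}$ for large $n$; and $\overline{\widetilde\m^j}\subset\widetilde\m^2$ for large $j$, by Chevalley's lemma.

Choose $x_1,\dots,x_d$ in $R$. The modules $R/cR$ and $\widetilde R/c\widetilde R$ have equal lengths at the height-one primes of $R$. So the numbers $a_n(c)$ computed in $R$ and in $\widetilde R$ differ by the constant factor $[\widetilde k:k]$, and \eqref{eq:gap} follows for $R$.

For the last assertion it suffices to treat $M=R/P$ with $P\ne0$. Choose a height-one prime $Q\subset P$ and $0\ne c\in Q$. Theorem~\ref{thm:mult}(2) for $R/Q$ gives a constant $C'$ with
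\[
\lambda_n(R/P)\le\lambda_n(R/Q)\le C'e(\varphi^n(\m)R;R/Q)\le C'e(\varphi^n(\m)R;R/cR).\qedhere
\]
\end{proof}

\section{Applications to Hilbert--Kunz multiplicities}\label{sec:HK}

In this section $\varphi$ is contracting and has finite residue degree $f$. We put $\rho=e^{\hloc(\varphi)}$. Completion does not affect the statements, so in the proofs $R$ is complete and $\varphi$ is finite.

\subsection{Existence of the limits}

\begin{thm}\label{thm:HK}
Assume that $\widehat R$ is reduced. Let $r$ be a common multiple of the periods of its periodic minimal primes. There is $\theta<1$ such that, for every $F\in\Perf_\m(R)$, every module $M$ and every $i$,
\[
\ell\bigl(H^i(\varphi^{n*}F\otimes^{\mathbf L}M)\bigr)=c_n\rho^n+O\bigl((\theta\rho)^n\bigr),
\]
where $c_n=c_n(F,M,i)$ depends only on $n$ modulo $r$. If $\widehat R$ is a domain, one can take $r=1$.
\end{thm}

\begin{proof}
Denote the left-hand side by $\ell_n(M)$. Call a module \emph{small} if it vanishes at all minimal primes.

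Let $P$ be a non-minimal prime. By Lemma~\ref{lem:periodic}, some $\varphi^j_*(R/P)$ is a torsion module over $R/Q$, for a periodic minimal prime $Q$. Apply Theorem~\ref{thm:gap} to $\varphi^r$ on the finitely many rings $R/Q$, and use \eqref{eq:push} and $q_Q\le\rho$. We obtain $\theta<1$ such that $\lambda_n(M)=O((\theta\rho)^n)$ for all small $M$. By Corollary~\ref{cor:homology}, the total cohomology of $\varphi^{n*}F\otimes^{\mathbf L}M$ satisfies the same bound.

Since $R$ is reduced, any module $M$ has a rank $m_P$ at each minimal prime $P$, and there is a map $\bigoplus_P(R/P)^{m_P}\to M$ with small kernel and cokernel. Put $[M]=\sum_Pm_P[P]\in Z(R)$, and define a linear form $X_n$ on $Z(R)$ by $X_n[P]=\rho^{-n}\ell_n(R/P)$. Long exact sequences give
\[
\rho^{-n}\ell_n(M)=X_n[M]+O(\theta^n).
\]
The projection formula for $\varphi_*$ gives $\ell_n(\varphi_*M)=f\,\ell_{n+1}(M)$, and $[\varphi_*(R/P)]=f\,\varphi^Z[P]$. With $T=\rho^{-1}\varphi^Z$, we get
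\[
X_{n+1}=X_nT+\varepsilon_n,\qquad\lVert\varepsilon_n\rVert=O(\theta^n).
\]

A power of $T$ maps $Z(R)$ into the span of the periodic minimal primes. On that span $T^r$ is diagonal, with entries $(q_Q/\rho)^r\in(0,1]$. Thus the powers of $T$ are bounded and, after enlarging $\theta<1$, we have $\lVert T^{m+r}-T^m\rVert=O(\theta^m)$. From
\[
X_n=X_0T^n+\sum_{j<n}\varepsilon_jT^{n-1-j}
\]
we conclude that $\lVert X_{n+r}-X_n\rVert=O(n\theta^n)$. Hence $X_n$ converges exponentially fast along each residue class modulo $r$. Enlarging $\theta$ once more completes the proof.
\end{proof}

Take for $F$ the Koszul complex on generators of an $\m$-primary ideal $I$, with $M=R$ and $i=0$. When $\widehat R$ is a domain, we see that the limit
\[
e_\varphi(I)\coloneqq\lim_{n\to\infty}\rho^{-n}\ell(R/\varphi^n(I)R)
\]
exists. For $I=\m$ it is the multiplicity $e_\varphi(R)$ of \eqref{HK}.

\subsection{A criterion for regularity}

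We use the following extension of Kunz's theorem: a local ring with a flat contracting endomorphism is regular (\cite[Theorem 13.3]{AIM}; see also \cite{MMS}).

\begin{thm}\label{thm:regular}
If $\widehat R$ is a domain, then $e_\varphi(R)\ge1$, with equality if and only if $R$ is regular.
\end{thm}

\begin{proof}
Here $\rho=D/f$. The inequality is \eqref{eq:fekete}. If $R$ is regular, then $\varphi^n_*R$ is free of rank $D^n$, and $\lambda_n=\rho^n$.

Conversely, assume that $e_\varphi(R)=1$ and $\dim R\ge1$. Put $I_1=\varphi(\m)R$. The primes $P$ with $\dim R/P=1$ have zero intersection. By Chevalley's lemma, the intersection $\mathfrak b$ of finitely many of them lies in $I_1$. Choose $y\in I_1$ outside these primes, and put $I=\mathfrak b+(y)$. The ring $R/\mathfrak b$ is reduced of dimension one, so $e((y);R/\mathfrak b)=\ell(R/I)$.

The module $M_n=\varphi^n_*R\otimes_RR/\mathfrak b$ has rank at least $D^n$ on every component of $R/\mathfrak b$. Hence
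\[
f^n\ell(R/\varphi^n(I)R)=\ell(M_n/yM_n)\ge e((y);M_n)\ge D^n\ell(R/I),
\]
and so $e_\varphi(I)\ge\ell(R/I)$. On the other hand, a composition series of $I_1/I$ gives
\[
e_\varphi(I)\le e_\varphi(I_1)+\ell(I_1/I)\,e_\varphi(R)=\rho+\ell(I_1/I).
\]
Therefore $\ell(R/I_1)\le\rho$. So $\varphi_*R$ has rank $D$ and is generated by $f\,\ell(R/I_1)\le D$ elements. It is thus free, and $R$ is regular.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}
Theorem~\ref{thm:gap} requires contraction. For $\varphi(x)=x$ and $\varphi(y)=y^2$ on $R=k[[x,y]]$, one has $\lambda_n(R/xR)=\lambda_n=2^n$.

Nor does the theorem follow merely from the fact that the ideals $\varphi^n(\m)R$ lie in high powers of $\m$. For $j\ge N$, the ideal $I=x\m^{N-1}+(y^j)$ lies in $\m^N$, but
\[
\frac{\ell(R/(I+xR))}{\ell(R/I)}=\frac{j}{j+\binom N2}\longrightarrow1\qquad(j\to\infty).
\]
\end{eg}

\begin{eg}\label{eg:node}
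Let $R=k[[x,y]]/(xy)$, with $\varphi(x)=y^2$ and $\varphi(y)=x^8$. Then $\rho=4$, and
\[
\lambda_{2m}=2\cdot16^m-1,\qquad\lambda_{2m+1}=10\cdot16^m-1.
\]
So $\lambda_n/\rho^n$ tends to $2$ along even $n$ and to $5/2$ along odd $n$. The period in Theorem~\ref{thm:HK} cannot be removed.
\end{eg}

Nilpotent elements allow us to encode the zero set of a linear recurrence in $\lambda_n$. We use Lech's recurrence in positive characteristic \cite{Lech53}.

\begin{prop}\label{prop:nonreduced}
Let $k=\mathbb F_p(t)$. There is a one-dimensional complete Cohen--Macaulay local $k$-algebra with irreducible spectrum, and a finite contracting endomorphism of it, such that for $n\ge1$
\[
\lambda_n=
\begin{cases}
\frac{13}{2}\cdot2^n-4&\text{if }n-1\in\{1,p,p^2,\dots\},\\[2pt]
6\cdot2^n-4&\text{otherwise.}
\end{cases}
\]
In particular, $\lambda_ne^{-n\hloc(\varphi)}$ is not asymptotic to a periodic sequence.
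\end{prop}

\begin{proof}
Let $V=k^3$, $g=\operatorname{diag}(1+t,t,1)$, $v_0=(1,1,1)$ and $\xi(a,b,c)=a-b-c$. Then
\[
\xi(g^mv_0)=(1+t)^m-t^m-1,
\]
which vanishes exactly when $m\in\{1,p,p^2,\dots\}$.

Let $\Lambda=k\oplus V\oplus k\epsilon\oplus k\eta\oplus k\zeta$ be the commutative local algebra of dimension $7$ in which $\eta v=\xi(v)\zeta$ for $v\in V$, and all other products among $V,\epsilon,\eta,\zeta$ vanish. Put $R=\Lambda[[x]]$. Define a continuous $k$-algebra endomorphism by
\[
\varphi(x)=x^2,\quad\varphi(v)=x\,gv\ \ (v\in V),\quad\varphi(\epsilon)=v_0,\quad\varphi(\eta)=\varphi(\zeta)=0.
\]
This respects the relations because $V^2=0$. It is finite, and $\varphi^2(\m)\subset\m^2$. With $w=g^{n-1}v_0$, we have
\[
\varphi^n(\m)R=\bigl(x^{2^n},\ x^{2^n-1}V,\ x^{2^{n-1}-1}w\bigr).
\]
The ideal $\Lambda V=V\oplus k\zeta$ has dimension $4$. Counting in each power of $x$ gives
\[
\lambda_n=7\cdot2^n-2^{n-1}\dim_k(\Lambda w)-4.
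\]
Here $\dim_k(\Lambda w)$ is $1$ if $\xi(w)=0$, and $2$ otherwise. This proves the formula, and shows that $\hloc(\varphi)=\log2$.

For any modulus, some residue class contains infinitely many numbers $p^j+1$ and infinitely many other integers. Along that class $\lambda_n/2^n$ has two limit points.
\end{proof}

\end{document}
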